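\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amscd,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\lra{\longrightarrow}
\def\lr#1{\langle#1\rangle}
\def\blr#1{\big\langle#1\big\rangle}
\def\ti#1{\tilde{#1}}
\def\ov#1{\overline{#1}}
\def\Si{\Sigma}
\def\La{\Lambda}
\def\al{\alpha}
\def\gm{\gamma}
\def\ka{\kappa}
\def\na{\nabla}
\def\prt{\partial}
\def\dbar{\bar\partial}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\fa{\mathfrak a}
\def\fI{\mathfrak i}
\def\fJ{\mathfrak j}
\def\id{\textnormal{id}}
\def\tp{\textnormal{top}}
\def\tnd{\textnormal{d}}

\begin{document}

\title[Determinant lines over surfaces with crosscaps]{Determinant lines over surfaces with crosscaps:\\
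boundary modes and orientability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgieva and Zinger computed the first Stiefel-Whitney class of the determinant of a loop of
real Cauchy-Riemann operators over surfaces with crosscaps.
We give a short proof of their formula.
It includes the case of ordinary boundary components, which their proof takes from earlier work.
The boundary condition ties the positive Fourier modes of a section to its negative modes.
Scaling this relation to zero produces a complex linear problem and leaves behind only
the real zero modes.
The surface is never degenerated and no gluing theorem is used.
The real-analyticity assumption of the original statement turns out to be unnecessary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro_sec}

\noindent
Signed counts of $J$-holomorphic curves in open and real Gromov-Witten theory depend on orienting
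the determinant lines of real Cauchy-Riemann operators.
Such orientations are constructed from Spin- and Pin-structures in \cite{FOOO,Sol,WW,CZ};
the related problem over closed real curves is studied in~\cite{Cr}.
Georgieva~\cite{Ge} determined the obstruction to orientability along any loop of bordered surfaces.
Georgieva and Zinger~\cite{GZ} extended her formula to surfaces with crosscaps.
In this paper, we obtain both formulas from a single linear homotopy of boundary conditions.\\

\noindent
We use the terminology of~\cite{GZ}.
An \textsf{oriented sh-surface} $(\Si,c)$ is a compact oriented smooth surface~$\Si$ together with
a smooth orientation-preserving involution~$c$ of~$\prt\Si$ that maps each component
$(\prt\Si)_i$ to itself.
We write $|c_i|=0$ if $c$ is the identity on~$(\prt\Si)_i$.
Otherwise, $c$ has no fixed points on~$(\prt\Si)_i$, this component is called a \textsf{crosscap},
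and we write $|c_i|=1$.
The model for a crosscap is the antipodal map $\fa(z)=-z$ of $S^1\subset\C$.\\

\noindent
Suppose $c$ is an involution on a submanifold~$M'$ of a manifold~$M$.
A \textsf{real bundle pair} $(V,\ti c)$ over $(M,c)$ is a smooth complex vector bundle $V\lra M$ with
a \textsf{conjugation}, i.e.~a fiberwise anti-linear involution~$\ti c$ of $V|_{M'}$ covering~$c$.
Over the fixed points of~$c$, the fixed vectors of~$\ti c$ form a real vector bundle~$V^{\ti c}$.
Let $(V,\ti c)$ be a real bundle pair over an oriented sh-surface $(\Si,c)$ and
$\fJ$ be a complex structure on~$\Si$ inducing its orientation.
A \textsf{real Cauchy-Riemann operator} on~$(V,\ti c)$ is the sum~$D$ of a $\dbar$-operator on~$V$
and a real-linear term of order zero.
It is applied to the sections~$\xi$ that satisfy
\begin{equation}\label{bc_e}
\xi\circ c=\ti c\circ\xi\qquad\hbox{on}\quad\prt\Si.
\end{equation}
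Indicating this condition by a superscript, we obtain bounded operators
\begin{equation}\label{Dp_e}
D\!:W^{1,p}(\Si;V)^{\ti c}\lra L^p\big(\Si;(T^*\Si,\fJ)^{0,1}\!\otimes_{\C}\!V\big),
\qquad 2\le p<\infty.
\end{equation}

\vspace{.1in}

\noindent
Let $\psi$ be an orientation-preserving diffeomorphism of~$\Si$ which maps each $(\prt\Si)_i$
to itself and commutes with~$c$.
Its mapping torus is a fiber bundle $\pi\!:M_{\psi}\lra S^1$ with fibers~$\Si_t$.
The boundary of~$M_{\psi}$ consists of tori~$T_i$, one for each~$(\prt\Si)_i$,
and inherits the involution~$c$.
A \textsf{continuous family} $D=\{D_t\}$ on a real bundle pair $(V,\ti c)$ over $(M_{\psi},c)$
consists of real Cauchy-Riemann operators~$D_t$ over the fibers $(\Si_t,\fJ_t)$ such that
$\fJ_t$ and the coefficients of~$D_t$ are continuous on~$M_{\psi}$.
If $|c_i|=1$, the equivariant cohomology of~$T_i$ is the cohomology of the torus~$T_i/c$.
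The equivariant Stiefel-Whitney number of a real bundle pair $(L,\ti c)$ over~$T_i$ is then
$$\blr{w_2^{\ti c}(L),[T_i]^c}=\blr{w_2(L/\ti c),[T_i/c]}\in\Z_2.$$

\begin{thm}\label{main_thm}
Let $(\Si,c)$ and $\psi$ be as above, $(V,\ti c)$ be a real bundle pair over $(M_{\psi},c)$,
and $\al_i$ be any section of $T_i\lra S^1$ for each~$i$.
For every continuous family~$D$ of real Cauchy-Riemann operators on $(V,\ti c)$ and
every $p\in[2,\infty)$, the operators~$D_t$ are Fredholm in the completions~\eqref{Dp_e} and
\begin{equation}\label{main_e}\begin{split}
\blr{w_1(\det D),S^1}&=\sum_{|c_i|=0}\Big(\big(\blr{w_1(V^{\ti c}),(\prt\Si)_i}+1\big)
\blr{w_1(V^{\ti c}),[\al_i]}+\blr{w_2(V^{\ti c}),[T_i]}\Big)\\
&\quad+\sum_{|c_i|=1}\blr{w_2^{\La_{\C}^{\tp}\ti c}(\La_{\C}^{\tp}V),[T_i]^c}.
\end{split}\end{equation}
\end{thm}

\noindent
If $c$ is real-analytic with respect to every~$\fJ_t$, this is \cite[Theorem~1.1]{GZ}.
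Its case without crosscaps is \cite[Theorem~1.1]{Ge}.
The proof in~\cite{GZ} isotopes~$\psi$ to the identity near the boundary,
standardizes the complex structures there, and pinches off a disk at each crosscap.
It then combines the gluing theorem for determinant lines with an analysis of
the families over disks, and applies \cite[Theorem~1.1]{Ge} to the rest of the surface.
The last theorem is itself proved by degeneration and gluing,
separately for orientable boundary conditions and for those of rank~1.
None of these steps is needed below.\\

\noindent
The idea is visible in the trivial line bundle over the disk.
If $\sum a_me^{\fI m\theta}$ is the boundary value of~$\xi$, then \eqref{bc_e} reads
$a_m=(\pm1)^m\bar a_{-m}$, with the minus sign for a crosscap.
We drop the condition $a_0\in\R$, which changes the determinant in an evident way,
and replace the others by
$$a_m=s\,(\pm1)^m\,\bar a_{-m}\qquad\forall\,m>0,$$
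with $s\in[0,1]$.
One integration by parts keeps these problems Fredholm.
At $s=0$, the problem is complex linear and so its determinant is oriented.
The same argument works over every surface and identifies $\det D$ with the top exterior power
of the bundle of real zero modes on the boundary.
This bundle is read off by splitting the boundary data into line bundles.\\

\noindent
The condition at $s=0$ is of the type introduced by Atiyah, Patodi, and Singer~\cite{APS}.
Reaching it by scaling a graph is a known device for computing indices;
see \cite[Example~8.13]{BB}.
Upmeier~\cite{Up} uses such conditions to study the Pfaffian lines of boundary operators
when the interior operator has additional symmetry,
and our line of zero modes is a Pfaffian line of this kind.
The integration by parts is the linear form of the energy identity \cite[Lemma~2.2.1]{MS}.
Our count of zero modes at an ordinary boundary component parallels
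Atiyah's computation of mod~2 indices on surfaces~\cite{At}.
The classification of real bundle pairs at a crosscap appears in \cite[Lemma~2.2]{Teh}
and \cite[Section~2.3]{GZ}; we reprove it.
The contribution of this paper is the observation that these ingredients suffice for~\eqref{main_e}.
We rely only on textbook facts, which are stated where they are used.

\begin{remark}\label{analytic_rem}
The Fredholm claim of Theorem~\ref{main_thm} disagrees with \cite[Remark~3.7]{GZ},
which asserts that the cokernel over the disk is infinite-dimensional if $c$ is not real-analytic.
The argument there treats the boundary values of a function which is holomorphic on the open disk
and continuous on the closed disk as real-analytic, and they need not be.
For the classical Fredholm theory of boundary problems with non-analytic involutions, see~\cite{LN}.
This point does not affect \cite[Theorem~1.1]{GZ} as stated.
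\end{remark}

\noindent
Section~\ref{tori_sec} splits real bundle pairs over the boundary tori into line bundles.
Section~\ref{Fred_sec} contains the analysis, on a single surface.
The two are combined in Section~\ref{mainpf_sec}.
We work with $p=2$ throughout.
Appendix~\ref{compl_app} contains the routine check that the determinant does not depend on~$p$.

\section{Real bundle pairs over tori}
\label{tori_sec}

\noindent
This section interprets each summand in~\eqref{main_e} as the first Stiefel-Whitney class
of a vector bundle over the circle.
Let $T=S^1\!\times\!S^1$, $\pi\!:T\lra S^1$ be the first projection,
and $c$ be either $\id_T$ or $\id\!\times\!\fa$.
For a real bundle pair $(V,\ti c)$ over $(T,c)$ and a section~$\al$ of~$\pi$, define
$$\epsilon(V,\ti c)=\begin{cases}
\big(\lr{w_1(V^{\ti c}),[1\!\times\!S^1]}+1\big)\lr{w_1(V^{\ti c}),[\al]}+\lr{w_2(V^{\ti c}),[T]},
&\hbox{if}~c=\id_T;\\
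\blr{w_2^{\La_{\C}^{\tp}\ti c}(\La_{\C}^{\tp}V),[T]^c},&\hbox{if}~c\neq\id_T.
\end{cases}$$
Let $\gm\lra S^1$ be the M\"obius line bundle, $\gm_1,\gm_2\lra T$ be its pullbacks by
the two projections, and $x_r=w_1(\gm_r)$.
Thus, $x_1^2=x_2^2=0$ and $x_1x_2\neq0$.
There are four real line bundles over~$T$.
The trivial one and~$\gm_1$ are pulled back by~$\pi$, while $\gm_2$ and $\gm_1\!\otimes\!\gm_2$
are nontrivial on the fibers of~$\pi$.\\

\noindent
If $c=\id_T$, the complexification of any real vector bundle over~$T$ is a real bundle pair.
If $c=\id\!\times\!\fa$ and $Z\lra S^1$ is a real vector bundle, we give $\pi^*Z\!\otimes\!\C$
the conjugation $(t,z,v)\mapsto(t,-z,\bar v)$.

\begin{prop}\label{split_prp}
Every real bundle pair $(V,\ti c)$ over $(T,c)$ of rank $n\ge4$ is isomorphic to
$(\pi^*Z\oplus N)\otimes\C$, where
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item $Z$ is a direct sum of real line bundles over~$S^1$ with $\lr{w_1(Z),S^1}=\epsilon(V,\ti c)$;
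\item $N$ is a direct sum of copies of $\gm_2$ and $\gm_1\!\otimes\!\gm_2$, and $N=0$ if $c\neq\id_T$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose $c=\id_T$, so that $V=V^{\ti c}\otimes\C$.
Real vector bundles of rank $n\ge3$ over a surface are determined by $w_1$ and~$w_2$, because the map
$$(w_1,w_2)\!:B\textnormal{O}(n)\lra K(\Z_2,1)\times K(\Z_2,2)$$
is 3-connected.
The total Stiefel-Whitney class of $\gm_1\oplus\gm_2\oplus(\gm_1\!\otimes\!\gm_2)$ is $1+x_1x_2$.
With $k\in\{0,1\}$ denoting the value of $w_2(V^{\ti c})$ on~$[T]$, it follows that
$$V^{\ti c}\approx \La_{\R}^{\tp}V^{\ti c}\oplus
\big(\gm_1\oplus\gm_2\oplus(\gm_1\!\otimes\!\gm_2)\big)^{\oplus k}\oplus\R^{n-1-3k}.$$
Collect the line bundles in this sum that are pulled back by~$\pi$ into~$\pi^*Z$ and the others into~$N$.
Then $\lr{w_1(Z),S^1}$ is the parity of the number of summands isomorphic to~$\gm_1$.
This number is $k+1$ if $\La_{\R}^{\tp}V^{\ti c}\approx\gm_1$ and is~$k$ otherwise.
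The first case occurs exactly when $w_1(V^{\ti c})$ vanishes on the fiber and does not vanish on~$\al$.
Thus, $\lr{w_1(Z),S^1}=\epsilon(V,\ti c)$.\\

\noindent
(2) Suppose $c=\id\!\times\!\fa$.
The sections of~$V$ commuting with the involutions are the sections of the real vector bundle
$V/\ti c$ over the torus~$T/c$.
As long as its real rank exceeds~2, this bundle has a nowhere zero section.
Such a section spans a trivial rank~1 pair in~$(V,\ti c)$,
which is split off by a $\ti c$-invariant Hermitian metric.
Therefore, $V\approx L\oplus\C^{n-1}$ as real bundle pairs, with $L\approx\La_{\C}^{\tp}V$.
It remains to show that $L\approx\gm_1^{\otimes k}\otimes\C$ for $k=\epsilon(V,\ti c)\in\{0,1\}$,
as we can then take $Z=\gm^{\otimes k}\oplus\R^{n-1}$.\\

\noindent
Since $\ti c$ reverses the orientation of the fibers of~$L$, the class $\ka=w_1(L/\ti c)$ is
the class of the double cover $T\lra T/c$.
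It is nonzero on the fibers of $T/c\lra S^1$.
Viewing $\gm_1$ and~$x_1$ as pulled back to~$T/c$, we thus have $\ka x_1\neq0$ and
$$w_2\big((L/\ti c)\otimes\gm_1\big)=w_2(L/\ti c)+\ka x_1+x_1^2\neq w_2(L/\ti c).$$
After tensoring~$L$ with~$\gm_1^{\otimes k}$, we can therefore assume that $w_2(L/\ti c)=0$.
We need to show that $L$ is then the trivial pair, i.e.~that the plane bundle $L/\ti c$ has
a nowhere zero section.
The only obstruction is its Euler class, which has coefficients in the integers twisted by~$\ka$
and reduces mod~2 to~$w_2(L/\ti c)$; see \cite[\S12]{MiSa}.
By Poincar\'e duality and $\ka\neq0$,
$$H^2(T/c;\Z_{\ka})\approx H_0(T/c;\Z_{\ka})=\Z/2\Z,$$
and reduction mod~2 is injective on this group.
Thus, the obstruction vanishes.
\end{proof}

\section{Fredholm theory}
\label{Fred_sec}

\noindent
In this section, we place the boundary condition~\eqref{bc_e} in a convex set of Fredholm problems.
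Fix a compact Riemann surface $(\Si,\fJ)$ with a compatible metric and identify each oriented
boundary component with~$S^1$, with angle~$\theta$.
Let $V\lra\Si$ be a Hermitian vector bundle with a unitary connection~$\na$.
We assume that over each boundary circle $V=W\!\otimes\!\C$, where $W$ is an orthogonal direct sum of
real line bundles, and that $\na$ is induced there by the metric connections of these line bundles.\\

\noindent
A section~$\xi$ of $V|_{\prt\Si}$ has a Fourier expansion
$$\xi=\sum_{m\in\frac12\Z}\xi_m,\qquad \na_{\theta}\xi_m=\fI m\,\xi_m.$$
The trivial summands of~$W$ contribute the integers~$m$ and the M\"obius summands contribute the rest.
Denote by $H$ the Sobolev space $W^{1/2,2}(\prt\Si;V)$ with the norm
$$\|\xi\|_H^2=\|\xi_0\|_{L^2}^2+\sum_{m\neq0}|m|\,\|\xi_m\|_{L^2}^2\,.$$
It splits into complex subspaces $H_-\oplus H_0\oplus H_+$ according to the sign of~$m$,
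and $H_0$ is finite-dimensional.
Let
$$X=W^{1,2}(\Si;V),\qquad Y=L^2\big(\Si;(T^*\Si,\fJ)^{0,1}\!\otimes_{\C}\!V\big).$$
By the trace theorem \cite[Chapter~1]{LM}, restriction to the boundary is a bounded surjection $X\lra H$.
We write $\xi_-,\xi_0,\xi_+$ for the components of the boundary value of $\xi\in X$.\\

\noindent
A real Cauchy-Riemann operator~$D$ on~$V$, taken without any boundary condition, maps $X$ to~$Y$.
It differs from the complex linear operator $\dbar^{\na}=\frac12(\na+\fI\na\circ\fJ)$
by a term of order zero.
For a bounded real-linear map $R\!:H_-\lra H_+$, define
$$F_{D,R}\!:X\lra Y\oplus H_+,\qquad F_{D,R}\,\xi=\big(D\xi,\;\xi_+-R\xi_-\big).$$

\vspace{.1in}

\noindent
We call a conjugation~$\ti c$ on $V|_{\prt\Si}$ \textsf{flat} if it preserves the norm and the connection
and covers an involution~$c$ equal to $\id$ or~$\fa$ on each circle.
In this case, $\tau\xi=\ti c\circ\xi\circ c$ is an anti-linear involution which preserves the $L^2$-norm.
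Since $c$ is a rotation, $\tau$ commutes with~$\na_{\theta}$ and so interchanges the modes $m$ and~$-m$.
It thus restricts to an isometry $H_-\lra H_+$ and to a conjugation on~$H_0$,
whose fixed subspace we denote by~$H_0^{\tau}$.
The condition~\eqref{bc_e} is equivalent to $\tau\xi=\xi$, i.e.~to
$$\xi_+=\tau\xi_-\qquad\hbox{and}\qquad\xi_0\in H_0^{\tau}.$$
Since $X\lra H$ is onto, we obtain a commutative diagram with exact rows
\begin{equation}\label{ses_e}
\begin{CD}
0@>>>X^{\ti c}@>>>X@>{\xi\mapsto(\xi_+-\tau\xi_-,\,[\xi_0])}>>H_+\oplus(H_0/H_0^{\tau})@>>>0\\
@.@VV{D}V@VV{F_{D,\tau}}V@VV{\textnormal{pr}_1}V@.\\
0@>>>Y@>>>Y\oplus H_+@>{\textnormal{pr}_2}>>H_+@>>>0.
\end{CD}\end{equation}
The right vertical arrow is onto, and its kernel $H_0/H_0^{\tau}\approx\fI H_0^{\tau}$ is finite-dimensional.
By the Snake Lemma, $D|_{X^{\ti c}}$ is Fredholm if and only if $F_{D,\tau}$ is.

\begin{prop}\label{Fred_prp}
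The operator $F_{D,R}$ is Fredholm whenever $\|R\|\le1$.
\end{prop}

\begin{proof}
(1) Let $\lr{\cdot,\cdot}$ be the real part of the Hermitian metric and $\Omega$ be the curvature of~$\na$.
For a smooth section~$\xi$, define a real one-form by $\beta=\lr{\fI\xi,\na\xi}$.
If $e$ is a unit tangent vector, then
\begin{equation*}\begin{split}
\tnd\beta(e,\fJ e)&=2\lr{\fI\na_e\xi,\na_{\fJ e}\xi}+\lr{\fI\xi,\Omega(e,\fJ e)\xi},\\
2|\dbar^{\na}\xi|^2&=|\na_e\xi+\fI\na_{\fJ e}\xi|^2=|\na\xi|^2-2\lr{\fI\na_e\xi,\na_{\fJ e}\xi}.
\end{split}\end{equation*}
On the boundary,
$$\int_{\prt\Si}\beta=\sum_m m\|\xi_m\|_{L^2}^2=\|\xi_+\|_H^2-\|\xi_-\|_H^2.$$
Adding the two pointwise identities and applying Stokes' Theorem, we obtain
\begin{equation}\label{energy_e}
\|\na\xi\|_{L^2}^2=2\|\dbar^{\na}\xi\|_{L^2}^2+\|\xi_+\|_H^2-\|\xi_-\|_H^2-\int_{\Si}\lr{\fI\xi,\Omega\xi}.
\end{equation}
By density, this holds for all $\xi\in X$.
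Below, $C$ denotes various constants independent of~$\xi$.
Since $\|R\|\le1$,
$$\|\xi_+\|_H^2-\|\xi_-\|_H^2=\big(\|\xi_+\|_H-\|\xi_-\|_H\big)\big(\|\xi_+\|_H+\|\xi_-\|_H\big)
\le C\,\|\xi_+-R\xi_-\|_H\,\|\xi\|_X.$$
Since $D-\dbar^{\na}$ is of order zero, we also have
$\|\dbar^{\na}\xi\|_{L^2}^2\le C(\|D\xi\|_{L^2}+\|\xi\|_{L^2})\|\xi\|_X$.
Substituting these bounds into~\eqref{energy_e}, adding $\|\xi\|_{L^2}^2$, and dividing by~$\|\xi\|_X$ gives
$$\|\xi\|_X\le C\big(\|F_{D,R}\,\xi\|+\|\xi\|_{L^2}\big)\qquad\forall\,\xi\in X.$$
The inclusion $X\lra L^2$ is compact.
Thus, $F_{D,R}$ has finite-dimensional kernel and closed image; see \cite[Lemma~A.1.1]{MS}.\\

\noindent
(2) On the set of bounded operators with finite-dimensional kernel and closed image,
the index is a locally constant function to $\Z\cup\{-\infty\}$; see \cite[Theorem~IV.5.17]{Kato}.
The operators~$F_{D,R}$ with $\|R\|\le1$ form a convex subset of this set,
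so it is enough to find one of them that is Fredholm.
The usual conjugation of $W\!\otimes\!\C$, which covers the identity of~$\prt\Si$, is flat.
Its boundary condition is $\xi(\prt\Si)\subset W$.
A real Cauchy-Riemann operator with a totally real boundary condition is Fredholm from $W^{1,2}$ to~$L^2$;
see \cite[Theorem~C.1.10(i)]{MS}.
By~\eqref{ses_e}, the corresponding operator~$F_{D,\tau}$ is Fredholm as well.
\end{proof}

\section{Proof of the main statement}
\label{mainpf_sec}

\noindent
We use three formal properties of the determinant line bundles of continuous families of Fredholm operators;
see \cite[Section~A.2]{MS} and~\cite{detLB}.
Homotopic families have isomorphic determinants.
The determinant of the middle term of a short exact sequence of families is the tensor product of the other two.
The real determinant of a family of complex linear operators is orientable.

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{main_thm}}}]
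By Corollary~\ref{compl_cor}, we can take $p=2$ and use any smooth local trivializations
of $(M_{\psi},c)$ and $(V,\ti c)$ over arcs of~$S^1$.\\

\noindent
(1) Add to $(V,\ti c)$ four copies of the trivial rank~1 pair, each with the standard operators~$\dbar_{\fJ_t}$.
If the direct sum is Fredholm, so are its summands.
The determinant is multiplied by the fourth power of a real line bundle,
and the right-hand side of~\eqref{main_e} does not change.
Thus, we can assume that the rank of~$V$ is at least~4.\\

\noindent
(2) Choose a $c$-invariant metric along the fibers of $T_i\lra S^1$ in which each fiber has length~$2\pi$.
Oriented arc length from a smooth section identifies $T_i$ with $S^1\!\times\!S^1$ over~$S^1$.
Since $c$ is an orientation-preserving isometric involution of each fiber, it becomes the identity or
$\id\!\times\!\fa$.
By Proposition~\ref{split_prp},
$$(V,\ti c)|_{T_i}\approx(\pi^*Z_i\oplus N_i)\otimes\C,$$
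and the right-hand side of~\eqref{main_e} equals $\sum_i\lr{w_1(Z_i),S^1}$.
Give each line summand of $Z_i$ and~$N_i$ a metric and its metric connection, which is flat.
Extend the induced Hermitian metric and unitary connection~$\na$ from $\prt M_{\psi}$ to all of~$M_{\psi}$.
Each fiber~$\Si_t$ is now as in Section~\ref{Fred_sec}, and the conjugation~$\ti c$ is flat on it.
The summands of~$N_i$ have no zero modes, and $\tau_t$ acts on the constant sections of
$Z_i|_t\!\otimes\!\C$ by complex conjugation.
Therefore,
\begin{equation}\label{zero_e}
H_{0;t}^{\tau_t}=\bigoplus_iZ_i|_t\,.
\end{equation}

\vspace{.1in}

\noindent
(3) Extend the vector field $\prt/\prt t$ from the tori $T_i=S^1\!\times\!S^1$ to a vector field
on~$M_{\psi}$ lifting~$\prt/\prt t$.
Its flow and the parallel transport along its flow trivialize $M_{\psi}$ and~$V$ over arcs of~$S^1$.
On the boundary, they preserve $\theta$, $\ti c$, the metric, and~$\na_{\theta}$.
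In these trivializations, the spaces $X_t$, $H_{\pm;t}$, and~$H_{0;t}$ and the maps~$\tau_t$
do not depend on~$t$.
The space~$Y_t$ is the image of a projection on the $V$-valued one-forms of class~$L^2$,
and this projection depends continuously on~$t$.
Thus, \eqref{ses_e} is a diagram of Hilbert bundles over~$S^1$.
By Proposition~\ref{Fred_prp},
$$F_{s;t}\!:X_t\lra Y_t\oplus H_{+;t},\qquad
F_{s;t}\,\xi=\big((1\!-\!s)\dbar_t^{\na}\xi+sD_t\xi,\;\xi_+-s\,\tau_t\xi_-\big),$$
is a continuous family of Fredholm operators parametrized by $(s,t)\in[0,1]\!\times\!S^1$.\\

\noindent
The operators~$F_{0;t}$ are complex linear, and so $w_1(\det F_1)=w_1(\det F_0)=0$.
On the other hand, $F_{1;t}=F_{D_t,\tau_t}$.
By \eqref{ses_e} and~\eqref{zero_e}, each~$D_t$ is Fredholm and
$$\det F_1\approx(\det D)\otimes\La_{\R}^{\tp}\Big(\bigoplus_iZ_i\Big).$$
It follows that $w_1(\det D)=\sum_iw_1(Z_i)$, which is~\eqref{main_e}.
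\end{proof}

\appendix

\section{Sobolev completions}
\label{compl_app}

\noindent
The determinant is customarily formed with $p>2$, as in~\cite{GZ}.
We confirm here that it agrees with the determinant for $p=2$.

\begin{lem}\label{reg_lem}
Let $D$ be a real Cauchy-Riemann operator on a real bundle pair $(V,\ti c)$ over $(\Si,c)$ and $2<p<\infty$.
If $\xi\in W^{1,2}(\Si;V)^{\ti c}$ and $D\xi\in L^p$, then $\xi\in W^{1,p}$.
\end{lem}

\begin{proof}
Let $z\in\prt\Si$.
Choose smooth half-plane charts centered at $z$ and~$c(z)$ in which $\fJ$ is standard at the origin
and $c$ is the identity of the real axis.
Choose frames of~$V$ over these charts that correspond under~$\ti c$.
If $c(z)=z$, we use a single chart and a single frame.
The section~$\xi$ is represented by $\C^n$-valued functions $f_1$ and~$f_2$ with $f_1=\bar f_2$ on the real axis.
The function~$f$ equal to $f_1(w)$ above the axis and to $\ov{f_2(\bar w)}$ below it
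is thus in $W^{1,2}\subset L^p$ near the origin.
The assumption on~$D\xi$ gives
$$\prt_{\bar w}f-\mu\,\prt_wf\in L^p$$
for a bounded measurable function~$\mu$ that tends to~0 at the origin.
The same holds at the interior points of~$\Si$, without reflection.\\

\noindent
After multiplying~$f$ by a cutoff function and setting $\mu=0$ off its support,
we can assume that $f$ is compactly supported and $\|\mu\|_{L^{\infty}}$ is as small as we like.
Then $\prt_wf=\mathcal B\,\prt_{\bar w}f$, where the Beurling transform~$\mathcal B$ is bounded on
$L^2(\C)$ and~$L^p(\C)$; see \cite[Chapter~V]{Ahl}.
The Neumann series for $(1-\mu\mathcal B)^{-1}$ converges on both spaces, and
$(1-\mu\mathcal B)\prt_{\bar w}f$ lies in both.
Thus, $\prt_{\bar w}f$ and $\prt_wf$ are in~$L^p$.
\end{proof}

\begin{cor}\label{compl_cor}
If the operators~$D_t$ of a continuous family~$D$ are Fredholm for $p=2$,
they are Fredholm for all $p\in[2,\infty)$.
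The line bundle $\det D$ depends neither on~$p$ nor on the smooth local trivializations
of $(M_{\psi},c)$ and $(V,\ti c)$ used to define it.
\end{cor}

\begin{proof}
Over a small arc of~$S^1$, choose families $\eta_1(t),\ldots,\eta_k(t)$ of $V$-valued $(0,1)$-forms,
continuous on~$M_{\psi}$, which span the cokernels of the operators~$D_t$ for $p=2$.
By Lemma~\ref{reg_lem}, they span the cokernels for every~$p$, and the finite-dimensional spaces
$$K_t=\Big\{(\xi,a)\in W^{1,p}(\Si_t;V)^{\ti c}\oplus\R^k\!:\,D_t\xi=\sum_ra_r\eta_r(t)\Big\}$$
do not depend on~$p$.
This gives the first claim.
These spaces form a vector bundle~$K$, and the topology of $\det D$ over the arc is defined by
its identification with~$\La_{\R}^{\tp}K$.
The inclusion $W^{1,p}\subset W^{1,2}$ and the changes of local trivializations are jointly continuous
in~$(t,\xi)$.
They thus induce continuous fiberwise linear bijections between the resulting versions of~$K$,
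and such maps are isomorphisms of vector bundles.
\end{proof}

\end{document}
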